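# A SHORT PROOF OF GLOBAL WELL-POSEDNESS FOR THE FOCUSING CUBIC NLS ON $\mathbb R\times\mathbb T^3$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Yu, Yue and Zhao proved that a solution of the focusing cubic NLS on $\mathbb R\times\mathbb T^3$ is global if the supremum of its kinetic energy is below the kinetic energy of the Euclidean ground state. We deduce this theorem directly from the local theory and from scattering on $\mathbb R^4$, with no profile decomposition, approximate solutions or induction on energy. The main point is that the $H^1$ bound alone forces every Euclidean blow-up limit to have no incoming radiation.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\mathcal M=\mathbb R\times\mathbb T^3$. This paper concerns the focusing energy-critical nonlinear Schrödinger equation (NLS)

$$
\begin{cases}(i\partial_t+\Delta)u=-F(u),\qquad F(u)=|u|^2u,\\ u(0)=u_0\in H^1(\mathcal M).\end{cases}\tag{1.1}
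$$

Its flow preserves the mass and the energy,

$$
M(u)=\int|u|^2\,dx,\qquad E(u)=\int\tfrac12|\nabla u|^2-\tfrac14|u|^4\,dx .
$$

On $\mathbb R^4$, the threshold for scattering is set by the ground state $W(x)=(1+|x|^2/8)^{-1}$. This is due to Kenig–Merle [12] for radial data and to Dodson [3] in general; Killip–Vişan [13] treated higher dimensions. On $\mathcal M$, Ionescu–Pausader [10] developed the local theory in the spaces of Herr–Tataru–Tzvetkov [8, 9] and solved the defocusing problem. The focusing problem was treated by Yue [19] on $\mathbb T^4$, by Yu–Yue–Zhao [18] on $\mathcal M$, and recently by Chen–Wang [1] for the quintic equation on $\mathbb T^3$. These large data results rest on profile decompositions. Kwak [14] introduced a different method on $\mathbb T^d$, discussed below.

We give a new proof of the main theorem of [18].

**Theorem 1.1** (Global well-posedness). *Let $u$ be the solution of* (1.1) *with maximal lifespan $I$. If*

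$$
\sup_{t\in I}\|\nabla u(t)\|_{L^2(\mathcal M)}<\|\nabla W\|_{L^2(\mathbb R^4)},\tag{1.2}
$$

*then $I=\mathbb R$.*

**Remark 1.2.** Uniqueness and continuous dependence on compact subintervals of $I$ are part of the local theory [10, Section 3]. Thus Theorem 1.1 is the full assertion of [18, Theorem 1.2].

As in [18], one can replace (1.2) by conditions on the data. Put $\kappa=\|\nabla W\|_2^2$, and fix $c_*>0$ such that

$$
\|f\|_{4}^4\le\kappa^{-1}\big(\|\nabla f\|_2^2+c_*\|f\|_2^2\big)^2,\qquad f\in H^1(\mathcal M).\tag{1.3}
$$

Such a constant exists by Hebey–Vaugon [7]. Define $E_*=E+\frac12c_*M$ and $E_{**}=E_*+(c_*M)^2/(4\kappa)$.

**Corollary 1.3.** *The solution of* (1.1) *is global in each of the following cases:*

**(i)** $\|\nabla u_0\|_2^2+c_*M(u_0)<\kappa$ *and* $E_*(u_0)<E(W)$;

**(ii)** $\|\nabla u_0\|_2^2<\kappa$ *and* $E_{**}(u_0)<E(W)$.

The proof of Theorem 1.1 has three steps.

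**(1) Decay outside the Euclidean window.** In four dimensions, $u\in H^1$ gives $\nabla F(u)\in L^1$. On $\mathcal M$, the frequency-localized Schrödinger kernel obeys a scale-invariant $L^1_tL^\infty_x$ bound, with a gain on $N^{-2}\ll t\ll1$. Together these facts show that the past beyond the time scale $N^{-2}$ contributes little to $N^{-1}\|P_Nu(t)\|_\infty$. The only information needed on $u$ is its $H^1$ bound, so the estimate holds up to a possible blow-up time.

**(2) Rigidity.** If $u$ concentrates at arbitrarily high frequencies, we rescale at the first times at which it does so. The limit is a nonzero solution on $(-\infty,0]\times\mathbb R^4$, and it inherits (1.2) by lower semicontinuity. It therefore scatters backward in time. By (1) its scattering state is zero, which is impossible.

**(3) Continuation.** Without concentration, the free evolution of $u(t)$ is small on a time interval reaching past the supposed blow-up time. Local existence then extends $u$.

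The argument of [18] uses a linear profile decomposition, approximation and decomposition of nonlinear profiles, their almost orthogonality, perturbation theory, and an induction on the kinetic energy. None of these is needed here, and we use no result proved in [18]. We keep its external inputs: the Strichartz estimate and local existence theorem of [10], and the Euclidean scattering theorem.

The closest earlier method is that of Kwak [14], who also studies weak limits of rescaled solutions and avoids perturbation theory. His proof works in critical spacetime norms and uses a concentration theorem for the nonlinear flow and a triple weak limit. Step (1) allows us to take just one limit of one solution.

Several ingredients are borrowed. Estimating the distant past in Duhamel's formula by dispersion is a Euclidean technique; see Tao [16], and Dodson [3, Section 3], who places the cubic term in $L^1$. The absence of radiation is familiar for minimal blow-up solutions [13, 17], where it comes from compactness of the orbit. Combining rescaling with a Liouville theorem is classical for elliptic and parabolic equations [5, 6]. What we add is the observation that on $\mathcal M$ the absence of radiation follows from the $H^1$ bound alone.

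**Remark 1.4.** The sign of the nonlinearity matters only in Theorem 6.1. With the theorem of Ryckman–Vişan [15] in place of Theorem 4.3, the same proof gives the defocusing global existence result of [10]. The argument uses the factor $\mathbb R$ and does not cover $\mathbb T^4$. It treats one solution at a time, and we do not claim spacetime bounds that are uniform in the data.

Section 2 fixes notation, and Section 3 derives Corollary 1.3 from Theorem 1.1. Section 4 states the quoted results. Step (1) is carried out in Section 5, and steps (2) and (3) in Section 6.

## 2. Preliminaries

### 2.1. Notations

The notation $X\lesssim Y$ means $X\le CY$ with an absolute constant $C$, and $\|\cdot\|_p$ is the spatial $L^p$ norm. Fix a smooth even function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $P_{\le N}$ be the Fourier multiplier with symbol $\prod_{j=1}^4\chi(\xi_j/N)$.

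On $\mathcal M$, set $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N=2,4,\dots$. On $\mathbb R^4$, set $\dot P_K=P_{\le K}-P_{\le K/2}$ for $K\in2^{\mathbb Z}$. The letters $N$ and $K$ always denote dyadic numbers. Note that $P_N=P_{\le2N}P_N$.

We identify functions on $\mathcal M$ with functions on $\mathbb R^4$ that are periodic in the last three variables. For $m\in C_c^\infty(\mathbb R^4)$ we then have, on either space,

$$
m(D)f(x)=\int_{\mathbb R^4}\check m(y)f(x-y)\,dy,\qquad \|m(D/N)f\|_p\le\|\check m\|_{L^1(\mathbb R^4)}\|f\|_p,\tag{2.1}
$$

for $1\le p\le\infty$. We use Bernstein's inequalities on $\mathcal M$ in the form

$$
N^{-1}\|P_Nf\|_\infty\lesssim\|P_Nf\|_{H^1},\qquad \|P_Nf\|_1\lesssim N^{-1}\|\nabla f\|_1\qquad(N\ge2).\tag{2.2}
$$

The first implies that, for every compact set $\mathcal C\subset H^1(\mathcal M)$,

$$
\lim_{N\to\infty}\ \sup_{f\in\mathcal C,\ \tau\in\mathbb R}N^{-1}\|e^{i\tau\Delta}P_Nf\|_\infty=0.\tag{2.3}
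$$

### 2.2. The ground state and Sobolev inequalities on $\mathbb R^4$

Let $\dot H^1(\mathbb R^4)=\{f\in L^4:\nabla f\in L^2\}$. We have $E(W)=\kappa/4$, and the sharp Sobolev inequality of Aubin and Talenti (see [13, Appendix A]) reads

$$
\|f\|_4^4\le\kappa^{-1}\|\nabla f\|_2^4.\tag{2.4}
$$

We also need the refined Sobolev inequality of Gérard–Meyer–Oru [4]:

$$
\|f\|_4^2\lesssim\|\nabla f\|_2\,\sup_K K^{-1}\|\dot P_Kf\|_\infty.\tag{2.5}
$$

### 2.3. Function spaces and solutions

A solution on $\mathcal M$ is a function that lies in the space $X^1(J)\subset C(J;H^1)$ of [9, 10] for each compact subinterval $J$ of its lifespan and satisfies

$$
u(t)=e^{i(t-t_0)\Delta}u(t_0)+i\int_{t_0}^te^{i(t-r)\Delta}F(u(r))\,dr.\tag{2.6}
$$

The space $X^1$ serves only as the uniqueness class, and we make no estimate in it. For $|J|\le1$, put

$$
\|g\|_{Z(J)}^4=\sum_{N\ge1}N^2\|P_Ng\|_{L^4(J\times\mathcal M)}^4 .
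$$

A *strong solution on $\mathbb R^4$* is a function that satisfies (2.6) and lies in $C_t\dot H^1\cap L^6_{t,x}$ on compact time intervals.

## 3. Energy trapping argument

The following is the argument of [12], with the modified energies of [18, 19]. It plays no part in the proof of Theorem 1.1.

*Proof of Corollary 1.3, assuming Theorem 1.1.* Put $y(t)=\|\nabla u(t)\|_2^2$, $\mu=c_*M(u_0)$ and $g(z)=z/2-z^2/(4\kappa)$. The function $g$ increases on $[0,\kappa]$, and $g(\kappa)=E(W)$. By (1.3) and the conservation laws,

$$
E_*(u_0)\ge g(y+\mu),\qquad E_{**}(u_0)\ge g(y)+\frac\mu2\Big(1-\frac y\kappa\Big).
$$

Let $z=y+\mu$ in case (i) and $z=y$ in case (ii). In either case there is $\kappa'<\kappa$ such that $z(t)\le\kappa$ implies $z(t)\le\kappa'$. Since $z$ is continuous and $z(0)<\kappa$, we have $z\le\kappa'$ on $I$. This gives (1.2). □

## 4. An overview of the quoted results

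Statement numbers in [3, 10, 13, 18] refer to the arXiv versions.

### 4.1. Strichartz estimates

**Proposition 4.1** ([10, Proposition 2.1]). *If $p>18/5$ and $N\ge1$, then*

$$
\|e^{it\Delta}P_Nf\|_{L^p([-1,1]\times\mathcal M)}\le C_pN^{2-6/p}\|P_Nf\|_2 .
$$

On $\mathbb R^4$ we use the endpoint estimate of Keel–Tao [11]. If $J$ is an interval, $s_0\in J$ and $w(s)=i\int_{s_0}^se^{i(s-r)\Delta}(G_1+G_2)(r)\,dr$, then

$$
\|w\|_{S(J)}:=\|w\|_{L^\infty(J;L^2)}+\|w\|_{L^2(J;L^4)}\lesssim\|G_1\|_{L^1(J;L^2)}+\|G_2\|_{L^2(J;L^{4/3})}.\tag{4.1}
$$

### 4.2. Local theory

**Theorem 4.2** (Local existence, [10, Proposition 3.3]). *For each $A>0$ there is $\eta(A)>0$ with the following property. Let $J\ni0$ be an interval with $|J|\le1$. If $\|f\|_{H^1}\le A$ and $\|e^{it\Delta}f\|_{Z(J)}\le\eta(A)$, then* (1.1) *has a unique solution in $X^1(J)$ with datum $f$.*

In [10] the smallness is imposed on $\|e^{it\Delta}f\|_Z^{3/4}\|e^{it\Delta}f\|_{X^1}^{1/4}$, whose second factor is $\lesssim A^{1/4}$. The result is stated there for the defocusing equation. Its proof is a contraction argument that does not depend on the sign.

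### 4.3. Euclidean theory

Every datum in $\dot H^1(\mathbb R^4)$ generates a unique local strong solution, and strong solutions conserve energy [13, Theorem 1.3].

**Theorem 4.3** (Euclidean scattering, [3, 13]). *Let $v$ be a strong solution on $(-\infty,0]\times\mathbb R^4$ with $\sup_{s\le0}\|\nabla v(s)\|_2<\|\nabla W\|_2$. Then $v\in L^6((-\infty,0]\times\mathbb R^4)$, and $e^{-is\Delta}v(s)$ converges in $\dot H^1$ as $s\to-\infty$.*

This is Dodson's theorem in its kinetic energy form. Specifically, by [13, Theorem 1.16], failure of the $L^6$ bound on any time interval produces a nonzero maximal-lifespan almost periodic solution whose kinetic energy has supremum less than that of $W$. By [3, Theorem 1.7], there is no such solution. The $L^6$ bound implies scattering by [13, Theorem 1.3].

## 5. Decay outside the Euclidean window

Let $\Gamma_N(t)$ be the convolution kernel of $e^{it\Delta}P_{\le N}$ on $\mathcal M$. Such kernels are usually estimated by the circle method, as in [10]. For our purpose, one application of Weyl differencing is enough.

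**Lemma 5.1** (Integrated dispersive estimate). *For $N\ge1$ and $0<a<b$,*

$$
\int_a^b\|\Gamma_N(t)\|_\infty\,dt\lesssim Na^{-1/2}+N^2b^{1/2}.
$$

*Proof of Lemma 5.1.* The kernel is a product of four one-dimensional kernels. The factor on $\mathbb R$ is $O(t^{-1/2})$ by the dispersive estimate on the line. Up to a constant, each periodic factor is

$$
\Theta(t,x)=\sum_{k\in\mathbb Z}\chi(k/N)e^{i(kx-tk^2)}.
$$

Bounding one of the three periodic factors by $O(N)$, we get

$$
\|\Gamma_N(t)\|_\infty\lesssim Nt^{-1/2}\|\Theta(t)\|_\infty^2.\tag{5.1}
$$

Expanding the square gives

$$
|\Theta(t,x)|^2\le\sum_{|h|\le4N}\Big|\sum_{k\in\mathbb Z}\chi\Big(\frac{k+h}N\Big)\chi\Big(\frac kN\Big)e^{-2ithk}\Big|.
$$

The coefficients of the inner sum are bounded, are supported on $O(N)$ integers, and have second differences $O(N^{-2})$. By the trivial bound and two summations by parts, that sum is $O(\min\{N,\,N^{-1}|\sin ht|^{-2}\})$. Hence

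$$
\|\Theta(t)\|_\infty^2\lesssim N+\sum_{h=1}^{4N}\Phi(ht),\qquad\Phi(\theta)=\frac N{1+N^2\sin^2\theta}.
$$

The function $\Phi$ is $\pi$-periodic, decreases on $[0,\pi/2]$, and satisfies $\int_0^\pi\Phi\lesssim1$.

Fix $\sigma>0$. If $h\sigma\ge1/2$, periodicity gives

$$
\int_\sigma^{2\sigma}\Phi(ht)\,dt\lesssim\frac{1+h\sigma}h\lesssim\sigma .
$$

If $h\sigma<1/2$, monotonicity gives

$$
\int_\sigma^{2\sigma}\Phi(ht)\,dt\le\sigma\Phi(h\sigma)\le\int_{(h-1)\sigma}^{h\sigma}\Phi(\theta)\,d\theta,
$$

and these terms have sum $O(1)$. Therefore $\int_\sigma^{2\sigma}\|\Theta(t)\|_\infty^2\,dt\lesssim1+N\sigma$. By (5.1),

$$
\int_\sigma^{2\sigma}\|\Gamma_N(t)\|_\infty\,dt\lesssim N\sigma^{-1/2}+N^2\sigma^{1/2}.
$$

Summing over $\sigma=2^ja<b$, $j\ge0$, proves the lemma. □

The next proposition is the key estimate.

**Proposition 5.2.** *Let $u$ solve* (1.1) *on $[0,T)$, with $T<\infty$ and $\sup_{0\le t<T}\|u(t)\|_{H^1}\le A$. Suppose that*

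$$
t_n\in[0,T),\qquad N_n\to\infty,\qquad0<\tau_n\to0,\qquad N_n^2\tau_n\to R\in(0,\infty].
$$

*Then, with the convention $\infty^{-1/2}=0$,*

$$
\limsup_{n\to\infty}N_n^{-1}\|e^{i\tau_n\Delta}P_{N_n}u(t_n)\|_\infty\lesssim A^3R^{-1/2}.\tag{5.2}
$$

*Proof of Proposition 5.2.* Since $H^1(\mathcal M)\subset L^3\cap L^4$, we have $F(u(r))\in W^{1,1}(\mathcal M)$. By (2.2) and Hölder's inequality, for $N\ge2$,

$$
\|P_NF(u(r))\|_1\lesssim N^{-1}\|u(r)\|_4^2\|\nabla u(r)\|_2\lesssim N^{-1}A^3.\tag{5.3}
$$

Fix $0<\delta<T$ and let $r_n=\min\{t_n,T-\delta\}$, so that $0\le t_n-r_n\le\delta$. By (2.6),

$$
e^{i\tau_n\Delta}P_{N_n}u(t_n)=e^{i(\tau_n+t_n-r_n)\Delta}P_{N_n}u(r_n)+i\int_{r_n}^{t_n}\Gamma_{2N_n}(\tau_n+t_n-r)*P_{N_n}F(u(r))\,dr .
$$

The set $u([0,T-\delta])$ is compact in $H^1$, so by (2.3) the first term is $o(N_n)$ in $L^\infty$. By (5.3) and Lemma 5.1, the $L^\infty$ norm of the second term is

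$$
\lesssim\frac{A^3}{N_n}\int_{\tau_n}^{\tau_n+\delta}\|\Gamma_{2N_n}(t)\|_\infty\,dt\lesssim A^3N_n\Big((N_n^2\tau_n)^{-1/2}+(\tau_n+\delta)^{1/2}\Big).
$$

Divide by $N_n$, let $n\to\infty$, and then let $\delta\to0$. □

## 6. Rigidity theorem

### 6.1. Euclidean solutions without incoming radiation

Our blow-up limit will at first be only a distributional solution. Hypothesis (b) below serves to show that it is a strong one.

**Theorem 6.1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Let $v\in C((-\infty,0];L^3_{\rm loc}(\mathbb R^4))$ solve $(i\partial_s+\Delta)v=-F(v)$ in the sense of distributions. Assume that*

**(a)** *$v(s)\in\dot H^1$ for all $s\le0$, and $\sup_{s\le0}\|\nabla v(s)\|_2<\|\nabla W\|_2$;*

**(b)** *$\|\dot P_Kv(s)\|_\infty\le\varepsilon_0K$ for all $K\ge1$ and $s\le0$;*

**(c)** *$\|e^{-is\Delta}\dot P_Kv(s)\|_\infty\to0$ as $s\to-\infty$, for each $K\in2^{\mathbb Z}$.*

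*Then $v=0$.*

*Proof of Theorem 6.1.* **Step 1: $v$ is a strong solution.** We use the standard endpoint Strichartz proof of unconditional uniqueness; see [2, Section 2.2] for a close variant.

By (a) and (2.4), $\|P_{\le1}v(s)\|_\infty\lesssim\|v(s)\|_4\lesssim1$. Since $\dot P_K(1-P_{\le1})=0$ for $K<1$, hypothesis (b) and (2.5) give

$$
\|v(s)-P_{\le1}v(s)\|_4^2\lesssim\varepsilon_0\qquad(s\le0).\tag{6.1}
$$

Fix $s_0\le0$, and let $\tilde v$ be the local strong solution with $\tilde v(s_0)=v(s_0)$. Let $J$ be a compact interval that is a neighborhood of $s_0$ in $(-\infty,0]$, so short that $\tilde v$ exists on $J$ and $\|\tilde v(s)-v(s_0)\|_4^2\le\varepsilon_0$ there. By (6.1), the function

$$
q=|v-P_{\le1}v|^2+|\tilde v-P_{\le1}v(s_0)|^2
$$

satisfies $\|q\|_{L^\infty(J;L^2)}\lesssim\varepsilon_0$. Moreover $|v|^2+|\tilde v|^2\lesssim1+q$.

Put $w=v-\tilde v$ and $G=F(v)-F(\tilde v)\in L^\infty(J;L^{4/3})$. The function $w$ is bounded and weakly continuous in $L^4$, vanishes at $s_0$, and solves $(i\partial_s+\Delta)w=-G$. Testing against free solutions with Schwartz data gives

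$$
w(s)=i\int_{s_0}^se^{i(s-r)\Delta}G(r)\,dr .
$$

In particular $\|w\|_{S(J)}<\infty$ by (4.1). Since $|G|\lesssim(1+q)|w|$, applying (4.1) again with $G_1=G/(1+q)$ and $G_2=qG/(1+q)$ yields

$$
\|w\|_{S(J)}\lesssim|J|\,\|w\|_{L^\infty L^2}+\|q\|_{L^\infty L^2}\|w\|_{L^2L^4}\lesssim(|J|+\varepsilon_0)\|w\|_{S(J)}.
$$

If $\varepsilon_0$ and $|J|$ are small enough, then $w=0$. Thus $v$ agrees with a strong solution near every $s_0\le0$, and so it is a strong solution on $(-\infty,0]$.

**Step 2: $v$ vanishes.** By Theorem 4.3, $e^{-is\Delta}v(s)$ converges in $\dot H^1$ to some $\phi$ as $s\to-\infty$. Each $\dot P_K$ maps $\dot H^1$ continuously into $L^\infty$, so (c) gives $\dot P_K\phi=0$ for all $K$. Hence $\phi=0$, which means that $\|\nabla v(s)\|_2\to0$ as $s\to-\infty$. Conservation of energy gives $E(v)=0$. By (a) and (2.4), $E(v)\ge\frac14\|\nabla v(s)\|_2^2$ for every $s$. Therefore $v=0$. □

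### 6.2. Absence of concentration

**Proposition 6.2.** *Let $u$ solve* (1.1) *on $[0,T)$, with $T<\infty$ and $L:=\sup_{0\le t<T}\|\nabla u(t)\|_2<\|\nabla W\|_2$. Then*

$$
\lim_{N\to\infty}\ \sup_{0\le t<T}N^{-1}\|P_Nu(t)\|_\infty=0.\tag{6.2}
$$

*Proof of Proposition 6.2.* By conservation of mass, $A:=\sup_{0\le t<T}\|u(t)\|_{H^1}$ is finite.

**Step 1: The first concentration times.** For $n\ge1$, define

$$
b_n(t)=\sup_{N\ge2^n}N^{-1}\|P_Nu(t)\|_\infty .
$$

By (2.2), $|b_n(t)-b_n(t')|\lesssim\|u(t)-u(t')\|_{H^1}$, so $b_n$ is continuous. By (2.3), $b_n\to0$ uniformly on compact subsets of $[0,T)$.

Suppose that (6.2) fails. Then there is $\varepsilon\in(0,\varepsilon_0]$ such that $\sup_tb_n(t)>\varepsilon$ for all $n$. For large $n$ we have $b_n(0)<\varepsilon$, so there is a first time $t_n$ with $b_n(t_n)=\varepsilon$. The locally uniform convergence forces $t_n\to T$. Choosing suitable $N_n\ge2^n$ and $x_n\in\mathcal M$, we have

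$$
|P_{N_n}u(t_n,x_n)|\ge\tfrac12\varepsilon N_n,\qquad b_n\le\varepsilon\ \text{ on }[0,t_n].\tag{6.3}
$$

**Step 2: The Euclidean limit.** Set

$$
v_n(s,y)=N_n^{-1}u(t_n+N_n^{-2}s,\ x_n+N_n^{-1}y),\qquad-N_n^2t_n\le s\le0,\quad y\in\mathbb R^4 .
$$

Then $N_n^2t_n\to\infty$ and $(i\partial_s+\Delta)v_n=-F(v_n)$. Euclidean balls of radius at most $1$ project injectively into $\mathcal M$. Hence, for every ball $B\subset\mathbb R^4$ of radius at most $N_n$,

$$
\|\nabla v_n(s)\|_{L^2(B)}\le L,\qquad\|v_n(s)\|_{L^4(B)}\lesssim A.\tag{6.4}
$$

On each fixed ball $B$, the sequence $v_n$ is therefore bounded in $L^\infty_sH^1(B)$. By the equation, $\partial_sv_n$ is bounded in $L^\infty_sH^{-1}(B)$. We have $H^1(B)\subset L^3(B)\subset H^{-1}(B)$, and the first embedding is compact. The Arzelà–Ascoli theorem and a diagonal argument give a subsequence with

$$
v_n\to v\quad\text{in }C([-S,0];L^3(B))\quad\text{for every }S>0\text{ and every ball }B .
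$$

In particular $F(v_n)\to F(v)$ in $L^1_{\rm loc}$, so $v$ is a distributional solution. By (6.4) and weak lower semicontinuity, $v(s)\in L^4$ and $\|\nabla v(s)\|_2\le L$ for every $s\le0$. Thus hypothesis (a) of Theorem 6.1 holds.

**Step 3: The contradiction.** For $m\in C_c^\infty(\mathbb R^4)$, $s\le0$ and $y\in\mathbb R^4$, we have

$$
m(D)v(s,y)=\lim_{n\to\infty}N_n^{-1}\big(m(D/N_n)u\big)(t_n+N_n^{-2}s,\ x_n+N_n^{-1}y).\tag{6.5}
$$

Indeed, by (2.1) the expression under the limit equals $\int\check m(z)v_n(s,y-z)\,dz$. The integral over any bounded set converges. The tails are uniformly small, because $\check m$ is a Schwartz function and (6.4) holds on every unit ball.

First take $m(D)=\dot P_K$, so that $m(D/N_n)=P_{KN_n}$ for large $n$. By (6.3) and (6.5),

$$
|\dot P_1v(0,0)|\ge\varepsilon/2,\qquad\|\dot P_Kv(s)\|_\infty\le\varepsilon K\quad(K\ge1,\ s\le0).
$$

So $v\ne0$, and (b) holds.

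Next fix $s<0$ and $K\in2^{\mathbb Z}$, and take $m(D)=e^{-is\Delta}\dot P_K$. For large $n$ we have $m(D/N_n)=e^{i\tau_n\Delta}P_{KN_n}$, where $\tau_n=|s|N_n^{-2}$. Apply Proposition 5.2 at the times $t_n+N_n^{-2}s$ and the frequencies $KN_n$, with $R=K^2|s|$. Together with (6.5), this gives

$$
\|e^{-is\Delta}\dot P_Kv(s)\|_\infty\lesssim KA^3(K^2|s|)^{-1/2}=A^3|s|^{-1/2}.
$$

Hence (c) holds. Theorem 6.1 now gives $v=0$, a contradiction. □

### 6.3. Proof of the main theorem

*Proof of Theorem 1.1.* By the symmetry $u(t)\mapsto\overline{u(-t)}$, it is enough to rule out $T:=\sup I<\infty$. By (1.2) and conservation of mass, $A:=\sup_{t\in I}\|u(t)\|_{H^1}$ is finite. Choose $t_n\in[0,T)$ with $t_n\to T$, and put

$$
\delta_n=2(T-t_n),\qquad g_n(\tau)=e^{i\tau\Delta}u(t_n),\qquad\alpha_n=\sup_{N>\delta_n^{-1/4}}\ \sup_{0\le\tau\le\delta_n}N^{-1}\|P_Ng_n(\tau)\|_\infty .
$$

We may assume that $\delta_n\le1$.

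We claim that $\alpha_n\to0$. Otherwise, along a subsequence, there are $c>0$, $N_n\to\infty$ and $\tau_n\in[0,\delta_n]$ such that

$$
N_n^{-1}\|e^{i\tau_n\Delta}P_{N_n}u(t_n)\|_\infty\ge c,\qquad N_n^2\tau_n\to R\in[0,\infty].
$$

**Case 1: $R=\infty$.** This contradicts Proposition 5.2.

**Case 2: $R<\infty$.** We have $e^{i\tau_n\Delta}P_{\le2N_n}=m_n(D/N_n)$, where the symbols

$$
m_n(\xi)=e^{-iN_n^2\tau_n|\xi|^2}\prod_{j=1}^4\chi(\xi_j/2)
$$

form a bounded subset of $C_c^\infty(\mathbb R^4)$. By (2.1), these operators are uniformly bounded on $L^\infty(\mathcal M)$. Hence $N_n^{-1}\|P_{N_n}u(t_n)\|_\infty$ stays away from zero, which contradicts Proposition 6.2.

This proves the claim. We now estimate $\|g_n\|_{Z([0,\delta_n])}$, taking all spacetime norms over $[0,\delta_n]\times\mathcal M$. For the low frequencies, Sobolev embedding gives

$$
\sum_{N\le\delta_n^{-1/4}}N^2\|P_Ng_n\|_{L^4_{\tau,x}}^4\lesssim\sum_{N\le\delta_n^{-1/4}}N^2\delta_nA^4\lesssim\delta_n^{1/2}A^4 .
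$$

For $N>\delta_n^{-1/4}$, Proposition 4.1 with $p=15/4$ gives

$$
N^2\|P_Ng_n\|_{L^4_{\tau,x}}^4\le N^2(\alpha_nN)^{1/4}\|P_Ng_n\|_{L^{15/4}_{\tau,x}}^{15/4}\lesssim\alpha_n^{1/4}\big(N\|P_Nu(t_n)\|_2\big)^{15/4}.
$$

Since $\ell^2\subset\ell^{15/4}$, summation in $N$ yields

$$
\|g_n\|_{Z([0,\delta_n])}^4\lesssim\delta_n^{1/2}A^4+\alpha_n^{1/4}A^{15/4}\longrightarrow0 .
$$

For large $n$, Theorem 4.2 provides a solution on $[t_n,t_n+\delta_n]$ with datum $u(t_n)$. By uniqueness it agrees with $u$ on $[t_n,T)$. Since $t_n+\delta_n>T$, this contradicts the maximality of $I$. □
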